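# Skewed traps and the maximal efficiency of microscopic heat engines in a temperature gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropic anomaly keeps a microscopic heat engine in a temperature gradient below Carnot efficiency. Bo and Celani found a minimal loss proportional to the square root of the gradient. We optimize over all protocols and show that the minimal loss is in fact linear in the gradient. For a particle in one dimension whose distribution has asymmetry at most $a$, we prove matching upper and lower bounds of order $\epsilon/(a+\sqrt\epsilon)$, where $\epsilon$ is the dimensionless gradient. Mirror-symmetric, uniformly convex traps, including harmonic ones, cannot beat the square root under any driving. The linear law is attained by an explicit Carnot engine whose trap is sheared during the adiabatic strokes, at a period inversely proportional to the gradient. A non-perturbative bound shows that this exponent cannot be improved in any dimension.

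*Introduction.—* A Brownian particle conducts heat. Its kinetic energy is replenished where the fluid is warm and dissipated where it is cold, and this leak survives in the limit of vanishing mass. It is known to spoil the efficiency of thermal ratchets [1,2]. In a smooth temperature field it gives rise to the *entropic anomaly*, an entropy production that the overdamped approximation misses [3].

Bo and Celani [4] studied the consequences for a cyclic engine of size $L$ in a gradient $g$. Fast cycles lose efficiency to friction and slow ones to the leak. From scaling arguments and a solvable harmonic example, they concluded that the best compromise has a loss $\eta_c-\eta_{max}\sim\epsilon^{1/2}$ and a period $\sim\epsilon^{-1/2}$, where $\epsilon\sim gL/T$. To our knowledge this law has not been improved since. Bo, Aurell, Eichhorn and Celani [5] later minimized the entropy produced in transport between given states and found an optimal duration $\propto1/g$. That does not settle the efficiency, which also depends on the temperatures at which heat is exchanged. Finite-time adiabats with zero mean heat have been constructed at uniform temperature [6]. In a gradient, however, zero total heat may conceal absorption at one place and release at another.

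In this Letter we determine the order of the smallest loss over all protocols. The square root turns out to be the price of mirror symmetry. The heat conducted across the trap need not be exchanged with the fluid, because it can be stored in a growing asymmetry of the particle distribution. This lowers the loss to order $\epsilon$, and nothing lowers it further. We present the results first and give the proofs in the Supplementary Information (SI).

*Local heat exchange at the microscale.—* We set $k_B=1$ and start from the Langevin–Kramers dynamics in $n$ dimensions,
$$
\dot X=V,\qquad m\dot V=f-\gamma V+\sqrt{2\gamma T}\,\xi ,\tag{1}
$$
where $\xi$ is a white noise. As in Ref. [4], the limit $m\to0$ is taken first, and all our results concern the limiting equations. The position density $\rho$ and the current velocity $u$ obey
$$
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad \gamma\rho u=f\rho-\nabla(\rho T).\tag{2}
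$$
The mean heat released to the fluid per unit time and volume is (SI, Sec. A)
$$
h=\gamma\rho u^2-\rho T\,\frac{Ds}{Dt}+\nabla\cdot(\kappa\nabla T),\tag{3}
$$
where
$$
s=\ln\frac{T^{n/2}}{\rho},\qquad \kappa=\frac{(n+2)\rho T}{6\gamma},\qquad \frac D{Dt}=\partial_t+u\cdot\nabla .
$$
The three terms describe friction, reversible exchange and conduction. Brackets will denote averages over $\rho$. In a periodic state the extracted work is $W=-\oint dt\,\langle f\cdot u\rangle$, and the entropy produced is
$$
S_{tot}=\oint dt\int\frac hT\,dx=\oint dt\left\langle\frac{\gamma u^2}{T}+\frac{n+2}{6}\frac{|\nabla T|^2}{\gamma T}\right\rangle .\tag{4}
$$
The last term is the anomaly [3].

We count heat as in Ref. [4]. At each instant $h$ is summed over each isothermal surface. The negative sums make up the absorbed heat $Q_{abs}$ and the positive ones the released heat $Q_{rel}$. The efficiency of an engine ($W>0$) is $\eta=W/Q_{abs}=1-Q_{rel}/Q_{abs}$.

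*A ceiling on efficiency.—* Let $T_c\le T\le T_h$ everywhere, and let $\eta_c=1-T_c/T_h$. For any dimension, period, force and friction field,
$$
\eta\le\frac{\eta_c}{1+\sqrt{\frac{2(n+2)}3}\,\frac{T_c}{T_h}\,G},\qquad
G^2=\frac{\oint dt\,\langle|\nabla T|^2/\gamma\rangle}{\oint dt\,\langle f^2/\gamma\rangle}\tag{5}
$$
(SI, Sec. B). The number $G$ compares the gradient felt by the particle with the force that acts on it. At bounded force, the loss is therefore at least linear in the gradient. It remains to see whether, and by which engines, a linear loss can be reached.

*Maximal efficiency over all protocols.—* We now take $n=1$, constant $\gamma$, and
$$
T(x,t)=\Theta\big(T_0(t)+gx\big),\qquad \epsilon=gL/T_h .
$$
Here $\Theta(z)=z$ for $T_c+gL\le z\le T_h-gL$. We call this region, where the profile is exactly linear, the *ramp*. Outside it $\Theta$ saturates at $T_c$ and $T_h$, so that $\eta_c$ is a true upper bound. We take $\Theta$ strictly increasing and $C^2$, convex below the ramp and concave above it, with $|d^2\Theta/dz^2|\le1/(gL)$. Hyperbolic tangents provide such a continuation.

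The controls are $T_0(t)$ and an arbitrary potential $U(x,t)$, with $f=-\partial_xU$. A periodic state is *admissible* if at all times:

1. the standard deviation of the position is at most $L$;
2. the root-mean-square force is at most $F$;
3. the particle is on the ramp with probability at least $p$, for a fixed $0<p<1$.

The first two conditions fix the size of the engine, and the third prevents it from avoiding the gradient. The period and the sequence of strokes are unrestricted.

We measure the asymmetry of the distribution by
$$
\mathcal A=\langle(1-2M)\ln\rho\rangle,\qquad M(x,t)=\int_{-\infty}^x\rho\,dx' .\tag{6}
$$
This number is invariant under translations and dilations, and it vanishes for mirror-symmetric densities. Let $\eta_{max}(a)$ be the supremum of $\eta$ over admissible cycles with $|\mathcal A|\le a$ at all times. Let $\eta_{max}$ be the supremum with no such restriction.

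Our main result is the following. *Fix $T_c/T_h$, $p$, and $FL/T_h\ge5\sqrt{T_h/T_c}$. There are positive constants $c$, $C$, $\epsilon_0$, depending only on these numbers, such that for $\epsilon\le\epsilon_0$ and $0\le a\le1$*
$$
\frac{c\,\epsilon}{a+\sqrt\epsilon}\;\le\;\eta_c-\eta_{max}(a)\;\le\;\frac{C\,\epsilon}{a+\sqrt\epsilon},\tag{7}
$$
*and*
$$
c\,\epsilon\le\eta_c-\eta_{max}\le C\,\epsilon .\tag{8}
$$
The lower bounds hold for any value of $FL/T_h$.

The square-root law of Ref. [4] is thus the regime $a\lesssim\sqrt\epsilon$. Symmetric traps cannot escape it. *If $U(\cdot,t)$ is mirror-symmetric about a possibly moving centre, and $0<k_-\le\partial_x^2U\le k_+$, every admissible cycle satisfies*
$$
\eta_c-\eta\ge c'\sqrt\epsilon ,\tag{9}
$$
where $c'>0$ depends also on $k_\pm L^2/T_h$ (SI, Sec. D). No choice of stiffness, position and temperature protocols takes such a trap to the linear law.

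The form of Eq. (7) has a simple interpretation. Set $h=0$ in Eq. (3) and neglect terms of second order in $u$ and $g$. One finds $d\mathcal A/dt\simeq-(g/\gamma)\int\rho^2dx$, so a locally adiabatic stroke skews the distribution at a rate $\sim\epsilon$, in units of the relaxation rate. Once the allowed asymmetry is used up, the conducted heat has to be exchanged with the fluid at intermediate temperatures. A stroke of duration $t$ then costs about $1/t+\max(\epsilon t-a,0)$, whose minimum is of order $\epsilon/(a+\sqrt\epsilon)$. The proof in SI, Sec. C, uses the exact balance of $\mathcal A$ and assumes neither slow driving nor a division into strokes.

*A stochastic Carnot engine with a sheared trap.—* The upper bounds are attained by the densities
$$
\rho=\frac1{\pi\sigma\cosh y},\qquad x=\sigma\,(y-\zeta\ln\cosh y),\qquad|\zeta|<1 .\tag{10}
$$
To leading order the trap is $U=T_0\ln\cosh y$. Its graph is dilated by $\sigma(t)$ and sheared horizontally by $\zeta(t)$. The bounded slope of $\ln\cosh y$ matters here, since a sheared parabola would fold over. The continuity equation gives exactly
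$$
u=\frac{\dot\sigma}\sigma x-\sigma\dot\zeta\,(1+\ln\cosh y),\qquad
\partial_xu=\frac{\dot\sigma}\sigma+\sigma\dot\zeta\,\partial_x\ln\rho .\tag{11}
$$
Following the usual inverse-engineering method [7], we apply the force $f=\gamma u+\rho^{-1}\partial_x(\rho T)$. It makes Eq. (10) an exact solution of Eq. (2).

On the ramp, Eq. (3) becomes
$$
\frac h\rho=-T\left[\frac d{dt}\ln\big(\sigma\sqrt{T_0}\big)+\Big(\sigma\dot\zeta-\frac g{2\gamma}\Big)\partial_x\ln\rho\right]
+\gamma u^2-\frac{gu}2+\frac{g^2}{2\gamma}+\frac{gx\dot T_0}{2T_0}.\tag{12}
$$
The heat due to shear has the same spatial profile as the anomalous heat. The square bracket therefore vanishes *at every point of the ramp* if
$$
\sigma\sqrt{T_0}=\text{const},\qquad \dot\zeta=\frac g{2\gamma\sigma}.\tag{13}
$$
The first condition is the adiabat of Ref. [4]. The second cancels the leak. For a stroke of duration $\propto1/g$ the remaining terms are $O(g^2)$, and they exchange a total heat $O(g)$.

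The accumulated shear is undone on the isotherms. The hot expansion is made fast enough that, to leading order, heat is absorbed everywhere, so the leak only redistributes heat that the engine would absorb anyway. The cold compression works in the same way with release. The resulting cycle has work of order $T_h$, period of order $\gamma L/g$, and loss $O(\epsilon)$ (SI, Sec. E). Reducing the shear amplitude gives the rest of Eq. (7).

*Conclusions and discussion.—* The anomaly does forbid Carnot efficiency, but its unavoidable cost is linear in the gradient. The square-root loss is the optimum for symmetric traps, and Eq. (7) describes the whole crossover between the two laws. The optimal period changes too. Every admissible engine with loss $O(\epsilon)$ has a period of order $(W/T_h)\,\gamma L/g$ (SI, Sec. B), which is the time scale at which the harmonic engine of Ref. [4] is already in its efficiency crisis.

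The gain does not come from the saturation of the profile. It persists when both isotherms lie deep inside the ramp, with $\eta_c$ referred to the temperatures at the trap centre as in Ref. [4]. The construction also works in a channel of any dimension, so the exponent in Eq. (5) is optimal for every $n$.

We have not determined the best prefactors, and the gain at a given experimental value of $\epsilon$ will depend on them. The mechanism suggests a direct test: run the same cycle with and without the shear of Eq. (13), and compare the heat exchanged on the two sides of the trap.

## Supplementary Information

Throughout, $\rho>0$ is smooth in space, and $\rho$ and $T_0$ are continuous and piecewise smooth in time. We assume enough decay at infinity for moments to be finite and boundary terms to vanish.

### A. The local heat rate

Equation (3) follows from the standard small-mass expansion [3,8]; see also Ref. [9] for the kinetic heat current. Let $[\,\cdot\,]$ denote integration over velocity against the phase-space density. Define
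$$
j=[v],\qquad P_{ik}=m[v_iv_k],\qquad E=\tfrac12P_{ii},\qquad J_i=\tfrac m2[v^2v_i].
$$
The mean heat release is $h=(\gamma/m)(2E-n\rho T)$. The Kramers equation gives exactly
$$
m\partial_tj_i+\partial_kP_{ik}=f_i\rho-\gamma j_i,\qquad \partial_tE+\nabla\cdot J=f\cdot j-h,
$$
$$
m\partial_tJ_i+\partial_k\tfrac{m^2}2[v^2v_iv_k]=P_{ik}f_k+Ef_i+(n+2)\gamma Tj_i-3\gamma J_i .
$$
As $m\to0$, the terms $m\partial_t$ drop out and the even moments take their local Maxwellian values,
$$
P_{ik}=\rho T\delta_{ik},\qquad \tfrac{m^2}2[v^2v_iv_k]=\tfrac{n+2}2\rho T^2\delta_{ik}.
$$
The first equation yields Eq. (2), with $j=\rho u$. The third yields $J=\frac{n+2}2Tj-\kappa\nabla T$. The second then gives
$$
h=\gamma\rho u^2-\rho T\,\nabla\cdot u-\tfrac n2\rho\,\frac{DT}{Dt}+\nabla\cdot(\kappa\nabla T).\tag{S1}
$$
This is Eq. (3), because $D\ln\rho/Dt=-\nabla\cdot u$. Dividing by $T$ and integrating gives Eq. (4). For a harmonic trap in a linear profile, the conduction term reproduces at leading order the anomalous rate $-k(T-T_0)/2\gamma$ of Ref. [4].

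### B. The ceiling

Since $T_c\le T\le T_h$, we have $S_{tot}\le Q_{rel}/T_c-Q_{abs}/T_h$, that is,
$$
\eta_cQ_{abs}\ge W+T_cS_{tot}.\tag{S2}
$$
As in the entropic bounds on currents of Ref. [10], the Cauchy–Schwarz inequality gives $W^2\le\oint\langle\gamma u^2\rangle dt\,\oint\langle f^2/\gamma\rangle dt$. Inserting this in Eq. (4),
$$
T_hS_{tot}\ge\frac{W^2}{\oint\langle f^2/\gamma\rangle dt}+\frac{n+2}6\oint\Big\langle\frac{|\nabla T|^2}\gamma\Big\rangle dt\ \ge\ 2\sqrt{\frac{n+2}6}\,GW .\tag{S3}
$$
Equations (S2) and (S3) prove Eq. (5). Admissible cycles have $G\ge\sqrt p\,g/F$, which proves the lower bound in Eq. (8).

From now on $n=1$ and $L=T_h=\gamma=1$, so that $g=\epsilon$. A prime denotes $\partial_x$. We write $\lesssim$ for inequality up to a constant depending only on $T_c$, $F$ and $p$, and we take $\epsilon$ small.

If $\eta_c-\eta\lesssim\epsilon$, Eq. (S2) gives $S_{tot}\lesssim\epsilon W$. For a period $\tau$, Eq. (S3) then gives $W^2/\tau+\epsilon^2\tau\lesssim\epsilon W$. Hence $W/\epsilon\lesssim\tau\lesssim W/\epsilon$, as stated in the conclusions.

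### C. The lower bound in Eq. (7)

Write $\bar x=\langle x\rangle$ and $\bar T=\langle T\rangle$. The assumptions on the profile and condition 1 give
$$
0<T'\le\epsilon,\qquad \partial_tT=\dot T_0\,T'/\epsilon,\qquad|T-\bar T|\le\epsilon(1+|x-\bar x|).\tag{S4}
$$
Since $T$ is monotone in $x$, we have $Q_{rel}=\oint dt\int h_+dx$ and $Q_{abs}=\oint dt\int h_-dx$, where $h_\pm=\max(\pm h,0)$. Define the loss rate
$$
\lambda(t)=\Big\langle\frac{u^2}T+\frac{T'^2}{2T}\Big\rangle+\int\Big[h_+\Big(\frac1{T_c}-\frac1T\Big)+h_-\Big(\frac1T-\frac1{T_h}\Big)\Big]dx
$$
and its integral $\Sigma=\oint\lambda\,dt$. By Eq. (4), $\Sigma=Q_{rel}/T_c-Q_{abs}/T_h$, so
$$
\eta_c-\eta=T_c\Sigma/Q_{abs}.\tag{S5}
$$
All terms of $\lambda$ are nonnegative, and condition 3 gives
$$
\langle u^2\rangle+\epsilon^2\lesssim\lambda .\tag{S6}
$$
Moreover, the integral of $|h|$ over any region where $T$ stays a fixed distance from both $T_c$ and $T_h$ is $\lesssim\lambda$. Our goal is to bound $Q_{abs}$ by a multiple of $\Sigma$.

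**Step 1: $\langle s^2\rangle\lesssim1$ at all times.** From Eq. (2),
$$
\tfrac12\frac d{dt}\int\rho^2dx=\int\rho\rho'(f-T')\,dx-\int T\rho'^2dx
\le(F+\epsilon)\rho_{max}^{1/2}\|\rho'\|_2-T_c\|\rho'\|_2^2 .
$$
At the instant when $\int\rho^2dx$ is largest, its left derivative is nonnegative. There $\|\rho'\|_2\lesssim\rho_{max}^{1/2}$. We also have $\rho_{max}^{3/2}\le\frac32\int\rho^{1/2}|\rho'|dx\le\frac32\|\rho'\|_2$. So $\rho_{max}\lesssim1$ at that instant, and $\int\rho^2dx\lesssim1$ throughout the cycle.

Condition 1 and Cauchy–Schwarz with the weight $1+(x-\bar x)^2$ give $\int\rho^{1/2}dx\le\sqrt{2\pi}$. The claim follows from $\rho\ln^2\rho\lesssim\rho^2+\rho^{1/2}$. In particular $|\mathcal A|\lesssim1$.

**Step 2: the cost of changing the temperature.** Let $\Delta=T_h-T_c$. Fix a smooth function $0\le\varphi(T)\le1$ that equals $1$ on $[T_c+\Delta/4,\,T_h-\Delta/4]$ and vanishes outside $[T_c+\Delta/8,\,T_h-\Delta/8]$. Put
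$$
\bar\varphi=\varphi(\bar T),\qquad t_*=\oint\bar\varphi^2dt,\qquad Y=\oint\bar\varphi\,|\dot T_0|\,dt .
$$
Thus $t_*$ measures the time spent at intermediate temperatures, and $Y$ the temperature change made there.

For any bounded Lipschitz function $\psi(x)$, Eqs. (S1) and (2) give, after integration by parts,
$$
\int h\psi\,dx=\big\langle u\,(f\psi+T\psi'-\tfrac12T'\psi)\big\rangle-\tfrac12\langle TT'\psi'\rangle-\tfrac12\langle\psi\,\partial_tT\rangle .
$$
When $|\psi|,|\psi'|\le1$, the first two terms are $O(\sqrt\lambda)$ by Eq. (S6) and condition 2.

Taking $\psi=1$ and using condition 3 gives $|\dot T_0|\lesssim\sqrt\lambda+\int|h|dx$. Since $\epsilon\lesssim\sqrt\lambda$ and $Q_{rel}\le Q_{abs}$,
$$
\epsilon\oint|\dot T_0|\,dt\lesssim\Sigma+\epsilon\,Q_{abs}.\tag{S7}
$$

Next call the interval $|x-\bar x|\le3$ the *core*. Take $\psi=1$ for $|x-\bar x|\le2$, decreasing linearly to zero at the ends of the core. Chebyshev's inequality gives $\langle\psi\rangle\ge3/4$. When $\bar\varphi>0$, Eq. (S4) shows that the core lies on the ramp, at temperatures at least $\Delta/16$ away from $T_c$ and $T_h$. Therefore
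$$
|\dot T_0|\lesssim\sqrt\lambda+\lambda\qquad\text{whenever }\bar\varphi>0 .\tag{S8}
$$
By Cauchy–Schwarz,
$$
Y\lesssim\Sigma+\sqrt{\Sigma\,t_*}.\tag{S9}
$$

**Step 3: a weighted entropy balance.** Let $w(T,M)$ be a fixed smooth function, with partial derivatives $w_T$ and $w_M$. The continuity equation gives $DM/Dt=0$. Periodicity then gives $\oint\langle w\,Ds/Dt\rangle dt=-\oint\langle s\,w_T\,DT/Dt\rangle dt$. Multiplying Eq. (3) by $w/T$ and integrating, we obtain
$$
\oint dt\int\frac{wh}T\,dx=\oint dt\Big\langle\frac{wu^2}T+s\,w_T(\partial_tT+uT')-\frac12\rho T'w_M-\frac12TT'^2\Big(\frac wT\Big)_T\Big\rangle .
$$
By Eq. (S6) and Step 1, the terms containing $u^2$, $suT'$ and $T'^2$ are $O(\lambda)$. Hence
$$
\oint dt\left[\int\frac{wh}T\,dx+\frac12\langle\rho T'w_M\rangle-\langle s\,w_T\,\partial_tT\rangle\right]=O(\Sigma).\tag{S10}
$$

**Step 4: the absorbed heat.** Take $w=\Phi(T)$, with $0\le\Phi\le1$, $\Phi=0$ below $T_c+\Delta/3$, and $\Phi=1$ above $T_h-\Delta/3$. Pointwise,
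$$
\frac{h_-}{T_h}\le-\frac{\Phi h}T+\frac{(1-\Phi)h_-}{T_h}+\frac{\Phi h_+}T .
$$
The last two terms integrate to $O(\lambda)$ by the definition of $\lambda$. Equation (S10) and Step 1 then give
$$
Q_{abs}\lesssim\Sigma+\oint|\dot T_0|\,\langle\Phi_T^2\rangle^{1/2}dt .
$$
If $\bar\varphi<1$, then $\bar T$ is at least $\Delta/12$ away from the support of $\Phi_T$, and Chebyshev's inequality gives $\langle\Phi_T^2\rangle\lesssim\epsilon^2$. In all cases, therefore, $\langle\Phi_T^2\rangle^{1/2}\lesssim\bar\varphi+\epsilon$. Using Eq. (S7) and absorbing the term $\epsilon Q_{abs}$ on the left,
$$
Q_{abs}\lesssim\Sigma+Y .\tag{S11}
$$

**Step 5: the asymmetry balance.** Take $w=(2M-1)\varphi(T)^2$. On its support $T'=\epsilon$ and $\partial_tT=\dot T_0$. We estimate the three terms of Eq. (S10) in turn.

The first is $O(\lambda)$, because $\varphi$ vanishes near $T_c$ and $T_h$.

The second equals $\epsilon\int\rho^2\varphi(T)^2dx$. The core has length $6$ and probability at least $8/9$, so the integral of $\rho^2$ over it is at least $(8/9)^2/6$. On the core, $\varphi(T)=\bar\varphi+O(\epsilon)$. Thus
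$$
\bar\varphi^2\lesssim\int\rho^2\varphi(T)^2dx+\epsilon^2 .
$$

For the third, Eq. (S4) and Step 1 allow us to replace $T$ by $\bar T$, both in $(\varphi^2)_T$ and in $s$, with an error $O(\epsilon)$. Since $\langle2M-1\rangle=0$,
$$
\langle s\,w_T\rangle=(\varphi^2)_T(\bar T)\,\mathcal A+O(\epsilon),\qquad |(\varphi^2)_T(\bar T)|\lesssim\bar\varphi .
$$

Collecting these estimates and using Eqs. (S6), (S7) and (S11),
$$
\epsilon\,t_*\lesssim\Sigma+\epsilon Y+\oint|\mathcal A|\,\bar\varphi\,|\dot T_0|\,dt .\tag{S12}
$$

**Step 6: conclusion.** If $|\mathcal A|\le a$, the last integral is at most $aY$. Substituting Eq. (S12) in Eq. (S9),
$$
Y\lesssim\frac\Sigma{\sqrt\epsilon}+\sqrt{\frac{a+\epsilon}\epsilon\,\Sigma\,Y}\,,
\qquad\text{so}\qquad
Y\lesssim\frac{a+\sqrt\epsilon}\epsilon\,\Sigma .
$$
By Eq. (S11) the same bound holds for $Q_{abs}$. Equation (S5) then gives the lower bound in Eq. (7). ∎

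### D. Symmetric traps

Here constants may also depend on $k_\pm$. We show that
$$
|\mathcal A|\lesssim\min(1,\sqrt\lambda).\tag{S13}
$$
Together with Eq. (S8), this makes the last integral in Eq. (S12) $O(\Sigma)$. Step 6 then applies with $a=0$ and proves Eq. (9).

Equation (2) corresponds to the Itô process $dX=f\,dt+\sqrt{2T}\,dB$. Let $Z$ be the difference of two independent copies. Convexity of $U$ gives
$$
\frac{d}{dt}\langle Z^4\rangle\le-4k_-\langle Z^4\rangle+24\langle Z^2\rangle,\qquad\langle Z^2\rangle\le2 .
$$
In a periodic state it follows that $\langle(x-\bar x)^4\rangle\le\langle Z^4\rangle\le12/k_-$. Also $|f|\le F+k_+(1+|x-\bar x|)$. With Eq. (S4), these bounds give $\langle f^2(T-\bar T)^2\rangle\lesssim\epsilon^2$.

Let $\rho_e\propto e^{-U/\bar T}$, which is mirror-symmetric. From Eq. (2),
$$
\Big(\ln\frac\rho{\rho_e}\Big)'=-\frac{u+T'}T+f\Big(\frac1T-\frac1{\bar T}\Big).
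$$
The mean square $I$ of this quantity therefore obeys $I\lesssim\lambda$.

Let $H=\langle\ln(\rho/\rho_e)\rangle$, and let $x(M)$ and $x_e(M)$ be the quantile functions of $\rho$ and $\rho_e$. Since $-(\ln\rho_e)''\ge K=k_-/\bar T$, the logarithmic Sobolev and Talagrand inequalities [11,12] state that
$$
H\le\frac I{2K},\qquad \int_0^1\big(x(M)-x_e(M)\big)^2dM\le\frac{2H}K .
$$
Both quantities are thus $O(\lambda)$. By the symmetry of $U$ and $\rho_e$, $\int_0^1(2M-1)U(x_e(M))\,dM=0$, so
$$
\mathcal A=\Big\langle(1-2M)\ln\frac\rho{\rho_e}\Big\rangle+\frac1{\bar T}\int_0^1(2M-1)\big[U(x(M))-U(x_e(M))\big]dM .
$$
The first term is bounded in absolute value by $H+2\int(\rho_e-\rho)_+dx\le H+\sqrt{2H}$, using Pinsker's inequality. In the second we use
$$
|U(x)-U(x_e)|\le|f(x)|\,|x-x_e|+\tfrac12k_+(x-x_e)^2
$$
and condition 2. Hence $|\mathcal A|\lesssim\sqrt\lambda+\lambda$. Since $|\mathcal A|\lesssim1$ by Step 1, Eq. (S13) follows. ∎

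### E. The upper bounds

**Kinematics.** For the density (10),
$$
M=\int_{-\infty}^y\frac{dy'}{\pi\cosh y'}+\frac\zeta{\pi\cosh y},
$$
so $\rho$ is normalized. At fixed $y$ this gives $\partial_tM=\sigma\dot\zeta\rho$. The continuity equation gives $\partial_tM=\rho\,(\partial_tx|_y-u)$ for the same derivative. Equating the two yields Eq. (11).

At fixed $M$, Eq. (11) implies $D\ln(\sigma\rho)/Dt=-\sigma\dot\zeta(\ln\rho)'$. Therefore $d\mathcal A/d\zeta=-2\sigma\int\rho^2dx=-4/\pi^2$, and
$$
\mathcal A=-4\zeta/\pi^2 .
$$

We shall keep $|\zeta|\le1/8$ and $\sigma\le1/2$. Then $|x|\le9|y|/16$. Even functions of $y$ have averages independent of $\zeta$, and $\langle y^2\rangle=\pi^2/4$. Consequently
$$
\langle x^2\rangle\le1,\qquad \Pr(|x|>z)\le\frac4\pi e^{-z},\qquad|(\ln\rho)'|\le\frac8{7\sigma}.\tag{S14}
$$

**Protocol.** Set
$$
d=(1-p)^{-1/2},\qquad T_1=T_h-(1+d)\epsilon,\qquad T_2=T_c+(1+d)\epsilon,
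$$
$$
R=\sqrt{T_1/T_2},\qquad b=\tfrac14\max(a,\sqrt\epsilon),\qquad\nu=\epsilon/b .
$$
Then $4\epsilon\le\nu\le8\epsilon/(a+\sqrt\epsilon)$. In each stroke a clock $\theta$ runs from $0$ to $1$ at the rate $\dot\theta=\nu/(2\sigma)$, and $\ln\sigma$ is linear in $\theta$.

| Stroke | $\sigma$ | $T_0$ | $\zeta$ |
|---|---|---|---|
| hot isotherm | $\frac1{4R}\to\frac1{2R}$ | $T_1$ | $b(\frac12-\theta)$ |
| cooling adiabat | $\frac1{2R}\to\frac12$ | $\sigma^2T_0$ constant | $b(\theta-\frac12)$ |
| cold isotherm | $\frac12\to\frac14$ | $T_2$ | $b(\frac12-\theta)$ |
| heating adiabat | $\frac14\to\frac1{4R}$ | $\sigma^2T_0$ constant | $b(\theta-\frac12)$ |

The last column applies when $a\ge\sqrt\epsilon$, and the adiabats then obey Eq. (13). When $a<\sqrt\epsilon$ we set $\zeta\equiv0$ instead. In both cases each stroke lasts a time of order $1/\nu$, and
$$
|\sigma\dot\zeta|\le\epsilon/2,\qquad |u|\lesssim\nu(1+|y|),\qquad |u'|\lesssim\nu .
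$$

**Admissibility.** Equation (S14) gives condition 1. The interval $|x|\le d$ is always on the ramp, so Chebyshev's inequality gives condition 3. The force $f=u+T'+T(\ln\rho)'$ has root-mean-square value at most $32R/7+O(\nu)\le5R\le F$, which is condition 2. Finally, $|\mathcal A|\le2b/\pi^2\le a$ in the sheared case, and $\mathcal A=0$ otherwise.

**Heat.** Equations (S1) and (11) give $h/\rho=q+r$ on the whole line, with
$$
q=-T\frac{\dot\sigma}\sigma-\frac{\partial_tT}2+T\Big(\frac{T'}2-\sigma\dot\zeta\Big)(\ln\rho)'+\frac{TT''}2,\qquad
r=u^2-\frac{uT'}2+\frac{T'^2}2 .
$$
Since $\langle|r|\rangle\lesssim\nu^2$, the term $r$ contributes $O(\nu)$ to $Q_{abs}$ and $Q_{rel}$. Since $|T''|\le\epsilon$, we have $|q|\lesssim\nu$ everywhere.

*Adiabats.* Here $\dot T_0=-2T_0\dot\sigma/\sigma$, so on the ramp
$$
q=-\epsilon x\,\frac{\dot\sigma}\sigma+T\Big(\frac\epsilon2-\sigma\dot\zeta\Big)(\ln\rho)' .
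$$
The first term exchanges a total heat $O(\epsilon)$. The second vanishes in the sheared case. In the unsheared case it exchanges $O(\epsilon/\nu)$, which is $O(\nu)$ because then $\nu=4\sqrt\epsilon$.

The distances from the origin to the two ends of the ramp are positive. They vary monotonically at speed $|\dot T_0|/\epsilon\gtrsim\nu/\epsilon$. By Eq. (S14), the time integral of the probability of being off the ramp is $O(\epsilon/\nu)$, so that region exchanges $O(\epsilon)$. Altogether $\int dt\int|h|\,dx\lesssim\nu$ on each adiabat.

*Isotherms.* Here $\partial_tT=0$. Since $b\le1/4$,
$$
\Big|\frac{\dot\sigma}\sigma\Big|=\frac{\epsilon\ln2}{2b\sigma}\ge\frac{2\epsilon\ln2}\sigma>\frac{8\epsilon}{7\sigma}\ge\Big|\Big(\frac{T'}2-\sigma\dot\zeta\Big)(\ln\rho)'\Big| .
$$
On the hot isotherm it follows that $q<0$ wherever $T''\le0$. This fails only beyond the cold end of the ramp, which lies at a distance of order $1/\epsilon$ and has exponentially small probability. The heat released during this stroke is therefore $O(\nu)$. In the same way, the heat absorbed on the cold isotherm is $O(\nu)$.

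The net heat rate on an isotherm is
$$
\int h\,dx=\langle u^2\rangle-\tfrac12\langle uT'\rangle-\langle Tu'\rangle=-T_0\frac{\dot\sigma}\sigma+O(\nu^2),
$$
where we used $\langle u'\rangle=\dot\sigma/\sigma$ and $|T-T_0|\le\epsilon|x|$.

**Efficiency.** Summing over the four strokes,
$$
Q_{abs}=T_1\ln2+O(\nu),\qquad Q_{rel}=T_2\ln2+O(\nu),
$$
and hence
$$
\eta=1-\frac{T_2}{T_1}+O(\nu)=\eta_c+O\Big(\frac\epsilon{a+\sqrt\epsilon}\Big).
$$
This proves the upper bound in Eq. (7). Taking $a=1$ proves the one in Eq. (8). ∎

**Two extensions.** The estimates use only that $T_1$ and $T_2$ lie at least $(1+d)\epsilon$ inside $[T_c,T_h]$ and that $T_1/T_2$ is bounded away from $1$. They therefore give $\eta=1-T_2/T_1+O(\nu)$ also for fixed $T_1>T_2$ deep inside the ramp. The particle then sees an exactly linear profile, up to exponentially small probability.

In $n$ dimensions, take periodic transverse directions along which $\rho$ is uniform, and put $c_n=(n+2)/6$. Equation (S1) gives
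$$
q=-T\frac{\dot\sigma}\sigma-\frac n2\partial_tT+T\big(c_nT'-\sigma\dot\zeta\big)(\ln\rho)'+c_nTT'' .
$$
The same proof applies with $\dot\theta=c_n\nu/\sigma$, with $\sigma T_0^{n/2}$ constant on the adiabats, with $R=(T_1/T_2)^{n/2}$, and with $F\ge5R$. The loss is again $O(\epsilon)$ at $a=1$, matching the order of Eq. (5).
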